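\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\title{\sffamily\bfseries Maximal projection constants via least squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The maximal projection constant \(\Pi_n\) is the least number \(C\) such that every \(n\)-dimensional subspace of a real Banach space is the range of a projection of norm at most \(C\). A theorem of Basso expresses \(\Pi_n\) through the eigenvalues of \(K_{n+2}\)-free two-graphs. We give a short proof of this theorem that starts from the definitions and uses only least-squares projections, the spectral theorem and the separation of two convex sets in a Euclidean space. In particular, it does not pass through the weighted formula of Chalmers and Lewicki, and it involves no analysis of extremal matrices. The proof also shows that the supremum in Basso's formula is a limit.
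\end{abstract}

\section{Introduction}

\paragraph{\sffamily Overview}
Every finite-dimensional real Banach space \(E\) is isometric to a subspace of \(\ell_\infty=\ell_\infty(\mathbb N)\). Its \textit{linear projection constant}
\[
\Pi(E):=\inf\big\{\norm{Q} : Q \textrm{ is a bounded linear projection from } \ell_\infty \textrm{ onto } E\big\}
\]
does not depend on the embedding. For \(n\geq 1\) we put
\[
\Pi_n:=\sup\big\{\Pi(E) : E\subset\ell_\infty,\ \dim E=n\big\}.
\]
Few of these numbers are known. Chalmers and Lewicki, cf.\ \cite{CL10}, confirmed Gr\"unbaum's conjecture that \(\Pi_2=\frac43\), and Der\k{e}gowska and Lewandowska, cf.\ \cite{DL23}, determined \(\Pi_3\), \(\Pi_7\) and \(\Pi_{23}\). The latter work relies on the description of \(\Pi_n\) by unweighted matrices that Basso, cf.\ \cite{Bas19}, found in proving Theorem~\ref{thm:main} below. This description has since been connected with extremal problems for graph eigenvalues, cf.\ \cite{STW26}. The purpose of this note is to prove Basso's theorem directly.

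The shortest earlier route known to us has four steps.
\begin{enumerate}
\item One reduces to subspaces of the finite-dimensional spaces \(\ell_\infty^k\).
\item One proves the formula of Chalmers and Lewicki, which gives the largest projection constant of such subspaces as a maximum over sign matrices and weights, cf.\ \cite{CL10} and the simplified proof in \cite[Appendix A]{FS17}. The corresponding upper bound goes back to K\"onig and Tomczak-Jaegermann, cf.\ \cite[Proposition 2.2]{KT94}, who derive it from trace duality and an idea of Lewis.
\item One takes a maximizer, approximates its weights by rational numbers and removes them. In \cite{Bas19} this is done by tracking the spectrum under blow-ups of a matrix. A simpler argument, which splits the vectors of a tight frame, is given in \cite[Theorem 2.2]{DL23}.
\item One shows that the maximizing sign matrices are \(K_{n+2}\)-free. In \cite{Bas19} this uses the equality case of von Neumann's trace inequality to exclude zero entries in an extremal orthogonal projection.
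\end{enumerate}
We keep the first step, which takes one sentence. The second and third are replaced by the following observation: fitting an element of \(E\) by least squares to \(d\) coordinates gives a projection that is good \textit{on average} over these coordinates. A separation argument tells us how often to list each coordinate so that this average controls \(\Pi(E)\). Thus the coordinates are repeated before any matrix is formed, and there is no dual operator to construct and no weighted matrix to approximate. The fourth step is replaced by a tie-breaking rule for signs, which works for every orthogonal projection, extremal or not.

\paragraph{\sffamily Two-graphs}
We recall what is needed to state the theorem; see \cite{Sei91} for a survey.

\begin{definition}[two-graph]
A \textit{two-graph} \(T=(V,\Delta)\) consists of a finite set \(V\) and a family \(\Delta\) of three-element subsets of \(V\) such that every four-element subset of \(V\) contains an even number of members of \(\Delta\). Its \textit{order} is \(\abs{V}\). It is \textit{\(K_m\)-free} if no \(m\)-element subset of \(V\) has all of its triples in \(\Delta\).
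\end{definition}

Let \(\mathcal A_d\) be the set of symmetric \(d\times d\)-matrices with entries \(\pm1\) and with ones on the diagonal. For \(A=(a_{ij})\in\mathcal A_d\), the triples \(\{i,j,l\}\) with
\[
a_{ij}a_{jl}a_{li}=-1
\]
form a two-graph \(T(A)\) on \(\{1,\ldots,d\}\). Every two-graph on this set arises in this way, and it determines \(A\) up to conjugation by a diagonal matrix of signs. The \textit{eigenvalues} \(\lambda_1(T)\geq\ldots\geq\lambda_d(T)\) of \(T=T(A)\) are defined to be those of the Seidel matrix \(A-I\). Hence, if \(\pi_n(A)\) denotes the sum of the \(n\) largest eigenvalues of \(A\), then
\begin{equation}\label{eq:dictionary}
\pi_n(A)=n+\sum_{r=1}^n\lambda_r\big(T(A)\big).
\end{equation}

\paragraph{\sffamily Main result}
For integers \(1\leq n\leq d\) we set
\[
\Gamma(n,d):=\max\left\{\frac nd+\frac1d\sum_{r=1}^n\lambda_r(T) \,:\, T \textrm{ is a \(K_{n+2}\)-free two-graph of order } d\right\}.
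\]
The restriction \(d\geq n\) only ensures that \(\lambda_n(T)\) is defined. The first equality in the next statement is \cite[Theorem 1.2]{Bas19}.

\begin{theorem}\label{thm:main}
For every integer \(n\geq1\),
\[
\Pi_n=\sup_{d\geq n}\Gamma(n,d)=\lim_{d\to+\infty}\Gamma(n,d).
\]
\end{theorem}

The complete proof is in Section~\ref{sec:proof}. The references given there serve only to attribute ideas; no result is imported from them.

\paragraph{\sffamily Relative projection constants}
We identify \(\ell_\infty^k\) with the space of sequences that vanish after the \(k\)-th term, and we write \(\Pi(n,k)\) for the supremum of \(\Pi(E)\) over all \(n\)-dimensional subspaces \(E\subset\ell_\infty^k\). With no additional work, the proof of Theorem~\ref{thm:main} gives an explicit estimate.

\begin{corollary}\label{cor:rate}
If \(1\leq n\leq k<d\) are integers, then
\[
\Big(1-\frac kd\Big)\,\Pi(n,k)\leq\Gamma(n,d)\leq\Pi(n,d).
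\]
\end{corollary}

Kumar, Mohar, Mojallal and Pragada, cf.\ \cite{KMMP26}, recently proved that \(\Pi(n,k)=\Pi_n\) for all \(k\geq 2^n\binom{n+1}{2}\). This closes a gap in \cite{Bas19} that is described in \cite{Bas24} and does not concern Theorem~\ref{thm:main}. Combining their result with Corollary~\ref{cor:rate}, one obtains
\[
0\leq\Pi_n-\Gamma(n,d)\leq 2^n\binom{n+1}{2}\frac{\Pi_n}{d}
\qquad\textrm{for all } d>2^n\binom{n+1}{2}.
\]

\section{A direct proof of the formula for \(\Pi_n\)}\label{sec:proof}

\paragraph{\sffamily Signs of inner products}
As in \cite{Bas19}, the source of \(K_{n+2}\)-freeness is the classical fact that \(\R^n\) does not contain \(n+2\) pairwise obtuse vectors, cf.\ \cite{Ran55}. We deal with vanishing inner products by a small translation.

\begin{lemma}\label{lem:signs}
Let \(v_1,\ldots,v_d\) be vectors in a Euclidean space \(H\) of dimension \(n\geq1\). There is a matrix \(A\in\mathcal A_d\) such that \(T(A)\) is \(K_{n+2}\)-free and
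\[
a_{ij}\ip{v_i}{v_j}=\abs{\ip{v_i}{v_j}}\qquad\textrm{for all } i,j.
\]
\end{lemma}

\begin{proof}
Fix a unit vector \(e\in H\) and put \(u_i:=v_i+te\). Each \(\ip{u_i}{u_j}\) is a monic quadratic polynomial in \(t\) with constant term \(\ip{v_i}{v_j}\). So for small \(t>0\) none of these products vanishes, and \(a_{ij}:=\sgn\ip{u_i}{u_j}\) defines a matrix \(A\in\mathcal A_d\) that satisfies the displayed identity.

Suppose that all triples of some \(n+2\) indices, say \(1,\ldots,n+2\), belong to \(T(A)\). Put \(z_1:=u_1\) and \(z_i:=-a_{1i}u_i\) for \(2\leq i\leq n+2\). For distinct \(i,j\geq 2\), the product \(\ip{z_1}{z_i}\) has sign \(-a_{1i}^2=-1\) and the product \(\ip{z_i}{z_j}\) has sign \(a_{1i}a_{1j}a_{ij}=-1\). Any \(n+2\) points of \(H\) are affinely dependent, so \(\sum_i c_iz_i=0\) for some real numbers \(c_i\) among which both signs occur. But then
\[
0\leq\Big\lVert\sum_{c_i>0}c_iz_i\Big\rVert^2=\sum_{c_i>0}\,\sum_{c_j<0}c_i\abs{c_j}\ip{z_i}{z_j}<0,
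\]
which is absurd.
\end{proof}

\paragraph{\sffamily Least-squares projections}
The next lemma is the heart of the proof. For another use of least squares in connection with projection constants, see \cite{KPUU24}.

\begin{lemma}\label{lem:squares}
Let \(E\subset\ell_\infty\) be a subspace of dimension \(n\geq 1\), and let \(f_1,\ldots,f_d\) be linear functionals on \(\ell_\infty\) of norm at most one that separate the points of \(E\). There is a bounded projection \(Q\) from \(\ell_\infty\) onto \(E\) such that
\[
\sum_{i=1}^d\norm{f_i\circ Q}\leq d\,\Gamma(n,d).
\]
\end{lemma}

\begin{proof}
The map \(F:=(f_1,\ldots,f_d)\colon\ell_\infty\to\R^d\) is injective on \(E\), so \(H:=F(E)\) has dimension \(n\). Let \(P=(p_{ij})\) be the orthogonal projection of \(\R^d\) onto \(H\). Then
\[
Q:=(F|_E)^{-1}PF
\]
is a bounded projection onto \(E\). The identity \(FQ=PF\) says that \(f_i\circ Q=\sum_j p_{ij}f_j\), whence \(\norm{f_i\circ Q}\leq\sum_j\abs{p_{ij}}\).

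Since \(P=P^tP\), the entries of \(P\) are the inner products of its columns, and these lie in \(H\). Let \(A\) be the matrix that Lemma~\ref{lem:signs} assigns to the columns. Choose an orthonormal basis \(y_1,\ldots,y_d\) of eigenvectors of \(A\), with eigenvalues \(\alpha_1\geq\ldots\geq\alpha_d\). The numbers \(\ip{Py_r}{y_r}\) lie in \([0,1]\) and add up to \(\tr P=n\). Therefore, as in Ky Fan's maximum principle, cf.\ \cite{Fan49},
\[
\sum_{i,j=1}^d\abs{p_{ij}}=\tr(PA)=\sum_{r=1}^d\alpha_r\ip{Py_r}{y_r}\leq\alpha_1+\dotsb+\alpha_n=\pi_n(A).
\]
As \(T(A)\) is \(K_{n+2}\)-free, \eqref{eq:dictionary} gives \(\pi_n(A)\leq d\,\Gamma(n,d)\).
\end{proof}

\paragraph{\sffamily From a maximum to an average}
The following is the minimax lemma of Fan, Glicksberg and Hoffman, cf.\ \cite{FGH57}, with the weights rounded to integers. These integers will play the part of Basso's blow-ups.

\begin{lemma}\label{lem:average}
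Let \(h_1,\ldots,h_k\) be non-negative convex functions on a non-empty convex set \(\mathcal P\), and suppose that \(\max_i h_i\geq c\) on \(\mathcal P\). For each integer \(d>k\) there are positive integers \(m_1,\ldots,m_k\) with sum \(d\) such that
\[
\sum_{i=1}^k m_ih_i\geq(d-k)\,c\qquad\textrm{on } \mathcal P.
\]
\end{lemma}

\begin{proof}
The set
\[
C:=\big\{y\in\R^k : \textrm{there is } Q\in\mathcal P \textrm{ with } y_i\geq h_i(Q) \textrm{ for all } i\big\}
\]
is convex and disjoint from the convex set \(U:=(-\infty,c)^k\). Hence there is a non-zero \(w\in\R^k\) with \(\ip{w}{z}\leq\ip{w}{y}\) for all \(z\in U\) and \(y\in C\). Letting \(z_i\to-\infty\) shows that \(w_i\geq0\), so we may assume that \(\sum_i w_i=1\). Letting \(z\to(c,\ldots,c)\) shows that \(\sum_i w_ih_i\geq c\) on \(\mathcal P\).

The positive integers \(m_i:=\lfloor(d-k)w_i\rfloor+1\) exceed \((d-k)w_i\) and have sum at most \(d\). Increase \(m_1\) until the sum equals \(d\). Since \(h_i\geq0\), we get \(\sum_i m_ih_i\geq(d-k)\sum_i w_ih_i\geq(d-k)\,c\).
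\end{proof}

\paragraph{\sffamily Proofs of the theorem and the corollary}
It remains to combine the lemmas. The lower bound for \(\Pi_n\) is the usual trace argument, cf.\ \cite[Section 2]{KT94}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let \(d\geq n\) and \(A\in\mathcal A_d\), and let \(E\subset\ell_\infty^d\) be spanned by orthonormal eigenvectors for the \(n\) largest eigenvalues of \(A\). Given a projection \(Q\) from \(\ell_\infty\) onto \(E\), let \(B=(b_{ij})\) be the matrix of its restriction to \(\ell_\infty^d\). The map \(AB\) takes values in \(E\) and agrees with \(A\) on \(E\). Moreover, every absolute row sum of \(B\) is at most \(\norm{Q}\). Thus
\[
\pi_n(A)=\tr(AB)\leq\sum_{i,j=1}^d\abs{b_{ij}}\leq d\,\norm{Q}.
\]
So \(\pi_n(A)\leq d\,\Pi(E)\), and by \eqref{eq:dictionary},
\begin{equation}\label{eq:lower}
\Gamma(n,d)\leq\Pi(n,d)\leq\Pi_n.
\end{equation}

For the converse, let \(E\subset\ell_\infty\) be any \(n\)-dimensional subspace, let \(0<\theta<1\), and denote the coordinate functionals of \(\ell_\infty\) by \(\varphi_1,\varphi_2,\ldots\) The open sets \(\{\abs{\varphi_i}>\theta\}\) cover the compact unit sphere of \(E\), so there is an integer \(k\) with
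\begin{equation}\label{eq:norming}
\theta\norm{x}\leq\max_{1\leq i\leq k}\abs{\varphi_i(x)}\qquad\textrm{for all } x\in E.
\end{equation}
The bounded projections from \(\ell_\infty\) onto \(E\) form a convex set \(\mathcal P\), which is non-empty by Lemma~\ref{lem:squares}. The functions \(h_i(Q):=\norm{\varphi_i\circ Q}\) are convex on \(\mathcal P\), and \eqref{eq:norming} yields
\[
\max_{1\leq i\leq k}h_i(Q)\geq\theta\norm{Q}\geq\theta\,\Pi(E)\qquad\textrm{for all } Q\in\mathcal P.
\]
Fix \(d>k\) and take \(m_1,\ldots,m_k\) from Lemma~\ref{lem:average} with \(c=\theta\,\Pi(E)\). Let \(f_1,\ldots,f_d\) be a list in which \(\varphi_i\) occurs exactly \(m_i\) times. Each of \(\varphi_1,\ldots,\varphi_k\) occurs, so the list separates the points of \(E\). For the projection \(Q\) provided by Lemma~\ref{lem:squares} we obtain
\begin{equation}\label{eq:upper}
(d-k)\,\theta\,\Pi(E)\leq\sum_{i=1}^k m_ih_i(Q)=\sum_{j=1}^d\norm{f_j\circ Q}\leq d\,\Gamma(n,d).
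\end{equation}
Divide by \(d\), let \(d\to+\infty\), and then let \(\theta\to1\). As \(E\) was arbitrary, this and \eqref{eq:lower} give
\[
\Pi_n\leq\liminf_{d\to+\infty}\Gamma(n,d)\leq\sup_{d\geq n}\Gamma(n,d)\leq\Pi_n,
\]
and the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rate}]
The right-hand inequality is contained in \eqref{eq:lower}. If \(E\subset\ell_\infty^k\), then \eqref{eq:norming} holds with \(\theta=1\), and hence so does \eqref{eq:upper}. Taking the supremum over all such \(E\) of dimension \(n\) gives the left-hand inequality.
\end{proof}

\end{document}
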